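\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\iin}{in}
\newcommand{\x}{{\bf x}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\Af}{{\bf A}}
\newcommand{\Pj}{{\bf P}}
\newcommand{\Oh}{{\cal O}}
\newcommand{\Xb}{\bar X}
\newcommand{\Xt}{\tilde X}

\title{Gr\"obner Bases and Noether Normalization\\ over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $A$ be a Noetherian domain with fraction field $K$, and let
$B\supset A$ be a finitely generated $A$-algebra. A presentation
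$B=A[\x]/I$ exhibits $X=\Spec B$ as a family of subschemes of an affine
space $\Af^N$. Given a term order, Bayer, Galligo and Stillman
\cite{bgs} study this family through the {\it coefficient ideals\/}
$\{c\in A\mid c\x^E\in\iin(I)\}$ of the initial ideal of $I$. Call the
presentation {\it monic\/} if, for some term order, each coefficient
ideal is $(0)$ or $(1)$. Then $B$ is a free $A$-module, and one
Gr\"obner basis serves for every extension of scalars. Over a domain,
this is the criterion for faithful flatness of \cite{bgs}, Prop.~4.3.

As is pointed out there, a faithfully flat family need not satisfy this
criterion. Is the fault with the family, or with the coordinates? In
other words, which algebras have a monic presentation?

This question is tied to an older one. A {\it Noether normalization\/} of
$B$ over $A$ is a polynomial subring $A[f_1,\ldots,f_n]\subset B$ over
which $B$ is a finite module. One exists when $A$ is a field, and in
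general after an element of $A$ is inverted (\cite{nag}, 14.4). Over
$A=\Z$ there need not be one; see \cite{abkr}, and the account in
\cite{brer}. Which algebras have one?

In this paper we answer both questions for normal rings over arithmetic
bases. Over $\Z$ the answer reads as follows. {\it For a finitely
generated normal domain $B\supset\Z$, three conditions are equivalent:
$B$ has a Noether normalization over $\Z$; $B$ has a monic presentation
over $\Z$; the additive group of $B$ is free.} The only obstruction comes
from the algebraic numbers in $B$, and so there is also a statement
without conditions: {\it every finitely generated normal domain of
characteristic zero is a finite module over a polynomial ring over a ring
of $S$-integers.} For example, every smooth affine scheme over $\Z$ with
nonempty, geometrically connected fibers is a finite flat cover of
$\Af^n_\Z$. We also determine exactly the excellent normal base rings over
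which the normalization theorem holds.

For {\it projective\/} schemes over arithmetic bases, Noether
normalization is due to Green \cite{gre} in the case of curves, and to
Chinburg, Moret-Bailly, Pappas and Taylor (\cite{cmpt}, Thm.~1.2) and
Gabber, Liu and Lorenzini (\cite{gll}, Thm.~8.1) in general; Bruce and
Erman \cite{brer} give another proof over $\Z$. The theorem of
\cite{cmpt} normalizes an affine scheme $X$ provided that $X$ is dense in
each fiber of its projective closure. But in general whole components of
these fibers lie at infinity, and these {\it vertical\/} components are
the difficulty we have to overcome. The closest statement known to us is
the theorem on RL-domains in \cite{cmpt} (Thm.~1.8 of the arXiv version),
an application of the projective theorem. Read literally it allows
vertical components, and asserts the existence of a normalization whose
divisor of poles is a multiple of the given hyperplane section.
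Example~\ref{ex:rl} shows that this cannot hold in that generality: the
compactification must be changed, even on the generic fiber.

Our method is to fiber $X$ in curves over $\Af^{n-1}_A$, in such a way
that all of these curves approach one fixed one-dimensional scheme $W$ at
infinity. We find a divisor at infinity whose line bundle is torsion on
$W$, and use it to contract the vertical part of $W$ in all the curves at
once. For $n=1$ we claim no novelty. There the ingredients, a negative
definite intersection matrix and torsion in Picard groups, are those of
Artin's contraction theorem \cite{art} and of Moret-Bailly's treatment
\cite{mor} of Rumely's local-global principle \cite{rum}. In higher
dimensions we recover that principle for affine schemes, in a stronger
form.

In \S 2, we give the easy implications. In \S 3, we collect lemmas on
torsion line bundles and on hypersurfaces. In \S 4, we construct the
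divisor at infinity, and in \S 5 we prove the normalization theorem
(Theorem~\ref{thm:main}). In \S 6, we turn a normalization into a monic
presentation (Theorem~\ref{thm:monic}). In \S 7, we show that our
hypotheses on the base are necessary.


\section{Monic Presentations}
\label{monic}

Recall that a monomial is {\it standard\/} if it does not belong to
$\iin(I)$. For a monic presentation, division by a Gr\"obner basis shows
that the standard monomials form an $A$-basis of $B$. They remain a basis
after any extension of scalars, so the formation of $\iin(I)$ commutes
with all such extensions. See \cite{frdu} for more on freeness with
respect to a fixed presentation. Our first proposition shows that more
than freeness is at stake.

\begin{prop}
\label{prop:easy}
If $B$ has a monic presentation over the Noetherian domain $A$, then it
has a Noether normalization over $A$.
\end{prop}

\begin{proof}
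Let $J=\iin(I)$, and take a Gr\"obner basis of $I$ consisting of monic
polynomials. Give the variables positive integer weights $w_i$ so that the
initial monomial of each of these polynomials outweighs its other
monomials (\cite{eis}, \S 15.8). The associated graded ring of $B$ for the
weight filtration is then a quotient of $A[\x]/J$.

Let $n=\dim B\otimes K=\dim K[\x]/JK[\x]$. Any product of more than $n$
distinct variables is nilpotent modulo $J$. Let $m$ be a common multiple
of the weights, and let $f_1,\ldots,f_N$ be the elementary symmetric
functions of the $x_i^{m/w_i}$. They are weighted homogeneous, $A[\x]$ is
finite over $A[f_1,\ldots,f_N]$, and $f_k$ is nilpotent modulo $J$ for
$k>n$. So $A[\x]/J$ is finite over $A[f_1,\ldots,f_n]$, and by induction
on weight so is $B$. These $n$ elements are algebraically independent in
$B$, because $\dim B\otimes K=n$.
\end{proof}

When $B$ is a domain, its {\it ring of constants\/} is the ring $A'$ of
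all elements of $B$ which are algebraic over $K$.

\begin{prop}
\label{prop:nec}
Let $A$ be a Dedekind domain, and let $B\supset A$ be a finitely generated
domain. If $B$ has a Noether normalization, then $B$ is a projective
$A$-module. If $B$ is a projective $A$-module, then $A'$ is finite over
$A$.
\end{prop}

\begin{proof}
A finite torsion-free module over $A[f_1,\ldots,f_n]$ embeds in a free
one, and so in a free $A$-module. Submodules of free $A$-modules are
projective. For the second claim, $A'$ has finite rank over $A$, because
the fraction field of $B$ is finitely generated over $K$. A submodule of
finite rank of a free module lies in the span of finitely many basis
elements.
\end{proof}

\begin{example}
Let $A=\Z$, and let $B=\Z[x,y]/(2xy+y-1)$. For every term order, the
coefficient ideal of $xy$ is $(2)$. The projective closure of $X$ is a
conic, whose fiber over $(2)$ contains the line at infinity. Now let
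$f=x^2y$. Then $y=4f-2x+1$, and $B=\Z[f,x]/(x^2-2fx-f)$. This presentation
is monic, and $\Z[f]$ is a Noether normalization.
\end{example}

Before the next example, note that if $R$ is a normal domain and $R[x]$ is
finite over $R[f]$, then the leading coefficient $a$ of $f$ is a unit.
Indeed, the minimal polynomial $(f(T)-f)/a$ of $x$ must have its
coefficients in $R[f]$.

\begin{example}
\label{ex:node}
Freeness does not suffice for rings which are not normal. Let
$$B=\{f\in\Z[x]\mid f(1/2)=f(1/4)\}.$$
This is the preimage of the diagonal under the surjection
$\Z[x]\to\Z[1/2]\times\Z[1/2]$, so $\Z[x]$ is finite over $B$, and $B$ is
finitely generated by the Artin--Tate lemma. As a subgroup of $\Z[x]$, it
is free. If $B$ were finite over $\Z[f]$, then $f$ would have degree
$m>0$ and leading coefficient $\pm1$. The $2$-adic valuations of $f(1/2)$
and $f(1/4)$ would then be $-m$ and $-2m$. So $B$ has no Noether
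normalization, and no monic presentation.
\end{example}


\section{Hypersurfaces}
\label{hyper}

By an {\it arithmetic base\/} we mean an excellent Dedekind domain $A$, not
a field, which satisfies condition (T) of \cite{mor}:
\begin{enumerate}
\item[(T1)] the residue field $k(p)$ of each maximal ideal $p$ is algebraic
over a finite field;
\item[(T2)] for each finite extension $L$ of $K$, the integral closure
$A_L$ of $A$ in $L$ has torsion class group.
\end{enumerate}
Examples are rings of $S$-integers in number fields, the rings $\Z_{(p)}$
and $\Z_p$, and coordinate rings of smooth connected affine curves over
$\F_q$ or $\bar\F_q$.

Until \S\ref{bases}, $A$ is an arithmetic base, and a {\it prime\/} is a
maximal ideal of $A$. We write $Y_p$ and $Y_K$ for the fibers of an
$A$-scheme $Y$. A set of negative dimension is empty. If $Y$ is proper over
$A$ and one fiber $Y_p$ has dimension at most $e$, then by semicontinuity
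so do $Y_K$ and all but finitely many closed fibers. We will often use the
fact that an Artinian ring whose residue fields are algebraic over finite
fields has positive characteristic, and a torsion group of units.

The first lemma is of a familiar kind; compare \cite{mor}, \S 2, and
\cite{kee}.

\begin{lemma}
\label{lem:torsion}
{\rm (a)} Let $T$ be affine and of finite type over $A$, and let $Z\to T$
be a proper morphism such that $Z_K\to T_K$ is finite. A line bundle on $Z$
which is torsion on $Z_{\rm red}$ is torsion.

{\rm (b)} Let $W$ be a projective $A$-scheme, each of whose irreducible
components is either finite over $A$, or a curve in a closed fiber. A line
bundle on $W$ which has degree zero on each of these curves is torsion.
\end{lemma}

\begin{proof}
(a) By induction it suffices to pass across one ideal ${\cal J}$ of square
zero. The kernel of the restriction map on Picard groups is a quotient of
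$H^1(Z,{\cal J})$. This is a finite $\Oh(T)$-module, which vanishes after
tensoring with $K$. It is therefore killed by a nonzero element of $A$, and
so by a positive integer.

(b) By (a) we may assume that $W$ is reduced. Let $\nu:W'\to W$ be the
normalization. Each component of $W'$ is a point, a scheme $\Spec A_L$, or
a regular projective curve over some $k(p)$. Our bundle is torsion on each
of these, by (T2) and because a curve and a line bundle over $k(p)$ descend
to a finite field. The kernel of $\Pic W\to\Pic W'$ is a quotient of
$H^0(W,\nu_*\Oh_{W'}^*/\Oh_W^*)$. This group is a quotient of the unit group
of the Artinian subscheme of $W'$ defined by the conductor, so it is
torsion.
\end{proof}

The next lemma is a variant of the hypersurface theorems of \cite{cmpt} and
\cite{gll}, in which finitely many fibers of the hypersurface are
prescribed. All forms have positive degree.

\begin{lemma}
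\label{lem:hyper}
Let $Y_1,\ldots,Y_r\subset\Pj^N_A$ be closed sets, where the fibers of
$Y_\nu$ have dimension at most $e_\nu$, and $e_\nu\geq0$. Call a form $s$
{\rm good at $p$} if $\dim(Y_\nu\cap V(s))_p\leq e_\nu-1$ for each $\nu$.
Let $\Pi$ be a finite set of primes, and for $p\in\Pi$ let $u_p$ be a form
over $k(p)$ which is good at $p$. Then there is a form $s$ over $A$ which is
good at every prime, and which reduces to a power of $u_p$ for each
$p\in\Pi$.
\end{lemma}

\begin{proof}
By graded prime avoidance there is a good form over each $k(p)$, so we may
assume that $\Pi$ contains a prime $p_0$. Let $Z$ be the reduced union of
those $Y_\nu$ for which $e_\nu=0$; it is finite over $A$. Applying Serre
vanishing to the ideal of the union of $Z$ and finitely many fibers of
$\Pj^N_A$, we get:
\begin{enumerate}
\item[$(*)$] Fix finitely many primes $q$. For $m$ large, a section of
$\Oh_Z(m)$, and forms of degree $m$ over the fields $k(q)$ which agree with
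it on the schemes $Z_q$, are induced by a single form over $A$.
\end{enumerate}
By Lemma~\ref{lem:torsion}, $\Oh_Z(m)$ has a generator for some $m>0$.
Since the units of $Z_q$ are torsion, any two generators of positive twists
of $\Oh_{Z_q}$ have a common power. So $(*)$ gives a form $s'$ with no zeros
on $Z$, which reduces to a power of $u_p$ for each $p\in\Pi$. It is good at
$p_0$, so the set $Q$ of primes at which it is not good is finite.

For each $q\in Q$ choose a good form $u_q$ over $k(q)$. Also choose a form
$v$ over $k(p_0)$ which vanishes on the scheme $Z_{p_0}$, but on no component
of any $(Y_\nu\cap V(s'))_{p_0}$. Replacing $s'$, $v$ and the $u_q$ by
powers, we may assume that they have the same large degree, and that
$u_q=s'$ on $Z_q$. By $(*)$ there is a form $t$ which vanishes on $Z$,
reduces to $v$ at $p_0$, and reduces to $u_q-s'$ at each $q\in Q$. The
inequalities
$$\dim(Y_\nu\cap V(s',t))_q\leq e_\nu-2$$
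hold for $q=p_0$, and so for all $q$ outside a finite set $Q'$.

Choose $\lambda\in A$ congruent to $1$ at the primes of $Q$, and to $0$ at
the other primes of $\Pi\cup Q'$. Then $s=s'+\lambda t$ has the required
reductions, has no zeros on $Z$, and is good on $\Pi\cup Q\cup Q'$. Over any
other prime, a component of $(Y_\nu\cap V(s))_q$ of dimension $e_\nu\geq1$
would meet $V(t)$ in dimension at least $e_\nu-1$. This is impossible,
because $V(s,t)=V(s',t)$.
\end{proof}

The prescribed fibers will be unions of general hyperplanes. Let $k=k(p)$,
let $n\geq1$, and let $G$ be the affine space over $k$ of sequences
$\ell=(\ell_1,\ldots,\ell_{n-1})$ of linear forms on $\Pj^N_k$. Given a
projective $k$-scheme $E$ with a morphism $\rho:E\to\Pj^N_k$, and
$\ell\in G(\bar k)$, write
$$E_\ell=\rho^{-1}V(\ell_1,\ldots,\ell_{n-1})\subset E_{\bar k}.$$
If $\dim\rho(E)\geq n-1$, then $E_\ell$ is never empty. For general $\ell$,
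it is empty if $\dim\rho(E)\leq n-2$, and finite if $\dim E\leq n-1$. When
$\dim E=n$ it may be reducible, but its components are numerically alike:

\begin{lemma}
\label{lem:alike}
Let $E$ be irreducible of dimension $n$, with $\dim\rho(E)\geq n-1$, and let
$L_1,\ldots,L_r$ be line bundles on $E$. There are integers $d_1,\ldots,d_r$
such that for all $\ell$ in a dense open subset of $G$, every irreducible
component $\Gamma$ of $E_\ell$, taken reduced, is a curve with
$\deg_\Gamma L_j=d_j$ for each $j$.
\end{lemma}

\begin{proof}
The incidence scheme in $E\times G$ is a vector bundle over $E$, so it is
irreducible of dimension $\dim G+1$. It maps onto $G$, so its generic fiber
is an irreducible curve over $k(G)$. The reduced components of the geometric
generic fiber are therefore conjugate over $k(G)$, and $L_j$ has the same
degree $d_j$ on all of them. Over some integral scheme $G'$ of finite type
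which dominates $G$, these components spread out to flat projective families
with geometrically integral fibers, which together cover the incidence scheme
(\cite{ega}, 9.7.7). Degrees are constant in such families, and the image of
$G'$ contains a dense open subset of $G$.
\end{proof}

When $k$ is finite, an open subset of $G$ may have no rational point. We get
around this by taking norms.

\begin{lemma}
\label{lem:norm}
For each dense open set $U\subset G$ there are forms $u_1,\ldots,u_{n-1}$ over
$k$, whose common zero set over $\bar k$ is a finite union of linear spaces
$V(\ell)$ with $\ell\in U(\bar k)$.
\end{lemma}

\begin{proof}
We may assume that $U$ is defined by $h\neq0$, for a polynomial $h$ over $k$.
Choose $\ell_1\neq0$ over $\bar k$ so that $h(\ell_1,\cdot\,)$ is not
identically zero, and let $u_1$ be the product of the conjugates
$\sigma\ell_1$ of $\ell_1$. Since $k$ is perfect, $u_1$ and the nonzero
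polynomial $\prod_\sigma h(\sigma\ell_1,\cdot\,)$ are defined over $k$.
Continue with this polynomial in place of $h$.
\end{proof}


\section{The Boundary}
\label{boundary}

In this section $B\supset A$ is a finitely generated normal domain whose ring
of constants $A'$ is finite over $A$, and $n=\dim B\otimes K\geq1$. Embed
$X=\Spec B$ in $\Af^N_A$, and let $\Xb$ be the normalization of its closure in
$\Pj^N_A$. Then $X$ is the open set $x_0\neq0$ in $\Xb$, and every fiber of
$\Xb$ has pure dimension $n$. On $\Xb$ and its modifications, we call the
complement of $X$ the {\it boundary}. It is the support of a Cartier divisor.
Each of its components either dominates $\Spec A$, or is a component of a
closed fiber; we call these {\it horizontal\/} and {\it vertical},
respectively.

The hypothesis on $A'$ enters only through the following lemma. It says that
each vertical component is linked to $X$ by a chain of components which meet
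in codimension one.

\begin{lemma}
\label{lem:conn}
Let $\Sigma\subset\Xb_p$ be a closed set of dimension at most $n-2$. Then every
nonempty open and closed subset of $\Xb_p\setminus\Sigma$ meets $X$.
\end{lemma}

\begin{proof}
Suppose first that $\Sigma$ is empty. Since $A'$ is integral over $A$ and $\Xb$
is normal, we have $A'=H^0(\Xb,\Oh)$, and this is a Dedekind domain. By Stein
factorization, the connected components of $\Xb_p$ are the fibers over the
primes $p'$ of $A'$ above $p$. If such a fiber missed $X$, we would have
$p'B=B$. Then $(p')^{-1}\subset B$, and so $(p')^{-1}\subset A'$, which is
absurd.

In general, let $\Xb_p\setminus\Sigma$ be the disjoint union of open sets
$U_1\neq\emptyset$ and $U_2$. Their closures cover $\Xb_p$. It suffices to show
that these closures are disjoint, for then $\bar U_1$ meets the open set $X$,
and so does $U_1$. Suppose instead that $\xi$ is a generic point of
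$\bar U_1\cap\bar U_2$. Let $R=\Oh_{\Xb,\xi}$, and let $\pi$ generate $pA_p$.
The punctured spectrum of $R/\pi R$ is disconnected, and therefore so is that of
$\hat R/\pi\hat R$. But $\xi\in\Sigma$, so $\dim R\geq3$, and $\hat R$ is a
domain because $R$ is excellent and normal. This contradicts Grothendieck's
connectedness theorem (\cite{sga}, Exp.~XIII, Thm.~2.1): a hypersurface in a
complete local domain of dimension at least $3$ has connected punctured spectrum.
\end{proof}

We would like the vertical components to be Cartier divisors. It is enough to
arrange this in codimension two, where resolution of singularities is available.

\begin{lemma}
\label{lem:model}
There are a morphism $\mu:\Xt\to\Xb$, and a closed set $\Sigma\subset\Xb$ of
dimension at most $n-2$ lying over finitely many primes, such that:

{\rm (a)} $\mu$ is a composite of normalized blowups, whose centers are contained
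in the boundary and lie over finitely many primes;

{\rm (b)} for each vertical boundary component $E\subset\Xt_p$ with
$\dim\mu(E)\geq n-1$, there is an effective Cartier divisor $\tilde E$, supported
in $\Xt_p\setminus X$, which agrees with $E$ outside $\mu^{-1}(\Sigma)$.
\end{lemma}

\begin{proof}
Let $V$ be the union of the vertical boundary components of $\Xb$. The singular
locus of $\Xb$ is closed and of codimension at least $2$, so only finitely many
points $\xi\in V$ of codimension $2$ in $\Xb$ are singular. By Lipman's theorem
\cite{lip}, the excellent normal surface $\Spec\Oh_{\Xb,\xi}$ is made regular by
finitely many normalized blowups at closed points. For each $\xi$ in turn, carry
out the same sequence globally, blowing up the closures of these points. The
resulting scheme $X_1$ is regular above each point of $V$ of codimension at most
$2$ in $\Xb$.

Let $\Sigma$ be the intersection of $V$ with the image of the singular locus of
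$X_1$. Its points have codimension at least $3$, so $\dim\Sigma\leq n-2$. The
vertical boundary components of $X_1$ lie over $V$, so they are Cartier divisors
away from the preimage of $\Sigma$. Let $\Xt$ be the normalized blowup of the
product of their ideals, and take for the $\tilde E$ their inverse images. Since
$\Xt\to X_1$ is an isomorphism away from the preimage of $\Sigma$, (b) holds.
\end{proof}

Let $\rho:\Xt\to\Pj^N_A$ be the composite morphism, and let $H$ be the divisor of
$\rho^*x_0$. The following proposition is the main step in our proof.

\begin{prop}
\label{prop:divisor}
There are an effective Cartier divisor $D$ on $\Xt$ whose support is the whole
boundary, and forms $s_1,\ldots,s_{n-1}$ over $A$, such that
$$W=\rho^{-1}V(x_0,s_1,\ldots,s_{n-1})$$
has a finite generic fiber, and $\Oh(D)|_W$ is torsion.
\end{prop}

\begin{proof}
Let $\partial$ be the union of the horizontal boundary components of $\Xt$; its
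fibers have dimension at most $n-1$. Let $\Pi$ be a finite set of primes outside
of which $\mu$ is an isomorphism, $\Sigma$ is empty, and the boundary has no
vertical component.

Fix $p\in\Pi$. Let $E_1,\ldots,E_r$ be the vertical boundary components over $p$
with $\dim\rho(E_i)\geq n-1$, and enlarge $\Sigma$ to contain the images of the
other vertical boundary components. Let $C$ be the union of the components of
$\Xt_p$ which meet $X$. By Lemma~\ref{lem:alike} and the remarks before it, there
are integers $h_i$, $m_{ij}$ and a dense open set $U_p\subset G$, such that for
$\ell\in U_p(\bar k)$:
\begin{enumerate}
\item[(i)] $(\mu^{-1}\Sigma_p)_\ell$ is empty;
\item[(ii)] $(\partial_p)_\ell$, $(E_i\cap C)_\ell$, and $(E_i\cap E_j)_\ell$ for
$i\neq j$, are finite;
\item[(iii)] $(E_i)_\ell$ is a nonempty union of irreducible curves $\Gamma$, each
with $\deg_\Gamma H=h_i$ and $\deg_\Gamma\tilde E_j=m_{ij}$ for all $j$.
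\end{enumerate}
Clearly $h_i\geq0$. For $j\neq i$, the curves $\Gamma\subset(E_i)_\ell$ meet the
support of $\tilde E_j$ exactly in the finite set $(E_i\cap E_j)_\ell$. Therefore
\begin{equation}
\label{eq:one}
m_{ij}\geq0,\quad\mbox{with equality only if }\dim\rho(E_i\cap E_j)\leq n-2.
\end{equation}
Let $e_j>0$ be the multiplicity of $E_j$ in the Cartier divisor $\Xt_p$. This
divisor has degree zero on each $\Gamma$. Outside $\mu^{-1}(\Sigma)$, the Cartier
divisor $\Xt_p-\sum e_j\tilde E_j$ is effective with support $C$, because $\Xt$ is
normal. In the same way we get
\begin{equation}
\label{eq:two}
\sum_j m_{ij}e_j\leq0,\quad\mbox{with equality only if }\dim\rho(E_i\cap C)\leq n-2.
\end{equation}

We claim that if $c\in\Q^r$ and $\sum_jm_{ij}c_j\leq0$ for all $i$, then $c_j\geq0$
for all $j$. Suppose that the minimum of the numbers $c_j/e_j$ is $-\kappa<0$, and
let $J$ be the set of indices where it is attained. For $i\in J$,
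$$0\;\geq\;\sum_jm_{ij}c_j\;=\;\sum_{j\notin J}m_{ij}(c_j+\kappa e_j)
\;+\;\kappa\Bigl(-\sum_jm_{ij}e_j\Bigr).$$
Here $c_j+\kappa e_j>0$ for $j\notin J$. So equality holds in (\ref{eq:one}) for
$i\in J$ and $j\notin J$, and in (\ref{eq:two}) for $i\in J$. Consequently there is
a closed set $\Sigma'\subset\Xb_p$ of dimension at most $n-2$, containing $\Sigma_p$,
such that $\bigcup_{i\in J}E_i$ meets the other components of $\Xt_p$ only above
$\Sigma'$. This union then cuts out a nonempty open and closed subset of
$\Xt_p\setminus\mu^{-1}(\Sigma')$ which misses $X$. Since $\Xb$ is normal, the proper
morphism $\mu$ has connected fibers, so the image of this subset is open and closed in
$\Xb_p\setminus\Sigma'$. This contradicts Lemma~\ref{lem:conn}, and proves the claim.

Applying the claim to $c$ and to $-c$, we see that the matrix $(m_{ij})$ has no
kernel. So the equations
$$h_i+\sum_jm_{ij}c_j=0\qquad(1\leq i\leq r)$$
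have a rational solution, and by the claim it is nonnegative. Do this for each
$p\in\Pi$, add all of the divisors $c_j\tilde E_j$ to $H$, and clear denominators.
The result is an effective Cartier divisor $D$ with the same support as $H$, which
has degree zero on every curve $\Gamma$ in (iii).

For $p\in\Pi$, let $u_{p,1},\ldots,u_{p,n-1}$ be the forms given by
Lemma~\ref{lem:norm} for $U_p$. By (ii) they have finitely many common zeros on
$\rho(\partial)_p$, so the first $i$ of them cut this projective set down to dimension
at most $n-1-i$. Applying Lemma~\ref{lem:hyper} $n-1$ times, we get forms $s_i$ which
reduce to powers of the $u_{p,i}$, such that
$\rho(\partial)\cap V(s_1,\ldots,s_{n-1})$ has finite fibers.

Now $W\cap\partial$ has finite fibers: over $\Pi$ by (ii), and elsewhere because $\rho$
is finite there. It is therefore finite over $A$. By (i) the rest of $W$ lies in the
$E_i$, and by (iii) each $W\cap E_i$ is a union of curves on which $D$ has degree zero.
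Lemma~\ref{lem:torsion}(b) completes the proof.
\end{proof}


\section{Finite Maps}
\label{finite}

The forms $s_i$ supply all but one of the coordinates of our normalization, and a
multiple of $D$ supplies the last. The step of lifting a section from a thickened
boundary follows the pattern of \cite{art} and \cite{kee}.

\begin{thm}
\label{thm:main}
Let $A$ be an arithmetic base, and let $B\supset A$ be a finitely generated normal
domain. The following three conditions are equivalent:

{\rm (a)} $B$ has a Noether normalization over $A$;

{\rm (b)} $B$ is a projective $A$-module;

{\rm (c)} the ring of constants $A'$ of $B$ is finite over $A$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:nec}, we need only deduce (a) from (c). If
$n=\dim B\otimes K$ is zero, then $B=A'$. Otherwise take $\Xt$, $D$, $W$ and the $s_i$
from \S\ref{boundary}. Let $d_i$ be the degree of $s_i$, and let
$f_i=s_i/x_0^{d_i}\in B$.

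Let $T=\Spec A[a_1,\ldots,a_{n-1}]$, and let $Y\subset\Xt\times_AT$ be the closure of
the graph of $(f_1,\ldots,f_{n-1}):X\to T$. It is integral, projective over $T$, and
birational to $\Xt$. We use the same letters for divisors on $\Xt$ and for their
pullbacks to $Y$. The complement of $D$ in $Y$ is $X$. The equations $s_i=a_ix_0^{d_i}$
hold on $Y$, so the support of $D$ in $Y$ is contained in $W\times_AT$.
Proposition~\ref{prop:divisor} and Lemma~\ref{lem:torsion}(a) now give:
\begin{enumerate}
\item[$(**)$] $\Oh(D)$ is torsion on every closed subscheme of $Y$ supported in $D$.
\end{enumerate}

The divisor $x_0=0$ is ample on $\Xb$, and the negative of the exceptional divisor of a
blowup is relatively ample. So by Lemma~\ref{lem:model}(a) there is an ample Cartier
divisor $F$ on $\Xt$ supported in the boundary. It remains ample on $Y$. By $(**)$ the
sheaves $\Oh_D(iD)$ fall into finitely many isomorphism classes. Replacing $F$ by a
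multiple, we may therefore assume that
$$H^1(Y,\Oh(F))=0,\quad\mbox{and}\quad H^1(D,\Oh_D(F+iD))=0\mbox{\ \ for all }i.$$
The exact sequences
$$0\to\Oh(F+(i-1)D)\to\Oh(F+iD)\to\Oh_D(F+iD)\to0$$
then show that $H^1(Y,\Oh(F+iD))=0$ for all $i\geq0$.

Choose $j>0$ so that $(j-1)D-F$ is effective. Then $Z=jD-F$ is an effective Cartier
divisor with the same support as $D$. By $(**)$ there is an $m\geq j$ such that $\Oh(mD)$
is trivial on $Z$. Since $mD-Z=F+(m-j)D$, a generator of $\Oh_Z(mD)$ lifts to a section
$\sigma\in H^0(Y,\Oh(mD))$.

Let $\tau$ be the canonical section of $\Oh(mD)$. The sections $\sigma$ and $\tau$ have no
common zero, so they define a $T$-morphism $Y\to\Pj^1_T$, which is proper. The preimage
of the affine line $\tau\neq0$ is $X$. Setting $f_n=\sigma/\tau\in B$, we conclude that
$(f_1,\ldots,f_n):X\to\Af^n_A$ is proper. Being affine, it is finite. The $f_i$ are
algebraically independent because $\dim B\otimes K=n$.
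\end{proof}

The equivalence of (b) and (c) can also be read off from the theory of pure modules of
Raynaud and Gruson (\cite{ragr}, I, \S 3.3); the point here is (a). Since (c) holds
trivially when $A=A'$, we can dispense with all conditions by changing the base.

\begin{corollary}
\label{cor:const}
Every finitely generated normal domain $B\supset A$ has a Noether normalization over its
ring of constants $A'$. When $A=\Z$, $A'$ is the ring of $S$-integers of a number field,
for a finite set $S$.
\end{corollary}

\begin{proof}
Let $L$ be the fraction field of $A'$. Since $B$ is normal, $A_L\subset A'\subset L$. The
ideal of denominators in $A_L$ of an element of $A'$ generates the unit ideal of $A'$, and
has a principal power. So $A'$ is a ring of fractions of $A_L$. It is therefore a field or
an arithmetic base, and we apply the classical lemma or Theorem~\ref{thm:main}. Only
finitely many primes of $A_L$ are lost in $A'$, because the image of $\Spec B$ in
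$\Spec A_L$ is constructible and dense.
\end{proof}

\begin{corollary}
\label{cor:geom}
Let $X$ be a normal, integral affine scheme of finite type over $A$. Suppose that
$X\to\Spec A$ is surjective, and that $X_K$ is geometrically irreducible of dimension $n$.
Then there is a finite surjective $A$-morphism $X\to\Af^n_A$.
\end{corollary}

\begin{proof}
Here $L$ is purely inseparable over $K$, so $\Spec A_L\to\Spec A$ is bijective. By
surjectivity no prime of $A_L$ is lost in $A'$. Thus $A'=A_L$ is finite over $A$.
\end{proof}

Geometrically, the normalization of $\Pj^n_A$ in $X$ is then a compactification whose
boundary is ample, and in which $X$ is dense in every fiber. If $X$ is Cohen--Macaulay, the
finite morphism is flat. If moreover $A$ is principal, then $\Oh(X)$ is a free module over
$A[f_1,\ldots,f_n]$, by the Quillen--Suslin theorem.

Rumely's local-global principle provides one integral point on a scheme as in the next
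corollary. We obtain a dense set of them, of bounded degree.

\begin{corollary}
Let $A$ be the ring of integers of a number field $K$. Let $X$ be an integral affine scheme
of finite type which surjects onto $\Spec A$, with $X_K$ geometrically irreducible. Then for
some $d$, the points of $X$ with values in the integers of fields of degree at most $d$ over
$K$ are Zariski dense.
\end{corollary}

\begin{proof}
We may replace $X$ by its normalization. Take the preimage of $\Af^n(A)$ under the morphism
of Corollary~\ref{cor:geom}, and let $d$ be a number of module generators for $\Oh(X)$ over
the polynomial ring.
\end{proof}


\section{Initial Ideals}
\label{initial}

We now prove a converse to Proposition~\ref{prop:easy}. In this section the arithmetic base
$A$ is a principal ideal domain. Over a field, bases like that of the following lemma go back
to Rees \cite{ree}, and they underlie the use of generic coordinates in \cite{bast}. We need
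one such basis which serves for all fibers at once.

\begin{lemma}
\label{lem:rees}
Let $P=A[y_1,\ldots,y_n]$, and let $M$ be a finitely generated graded $P$-module which is
torsion-free over $A$. There are forms $\theta_1,\ldots,\theta_n\in P$ of a common degree $e$,
with $P$ finite over $A[\theta_1,\ldots,\theta_n]$, and finitely many homogeneous elements
$z_\alpha\in M$ with integers $0\leq c_\alpha\leq n$, such that:

{\rm (a)} the products of each $z_\alpha$ with the monomials in
$\theta_1,\ldots,\theta_{c_\alpha}$ together form an $A$-basis of $M$;

{\rm (b)} for $j>c_\alpha$, the expansion of $\theta_jz_\alpha$ in this basis involves only
elements $z_\beta$, and elements $\theta_lz_\beta$ with $l<j$.
\end{lemma}

\begin{proof}
If $n=0$ then $M$ is free, so let $n\geq1$. The sheaf ${\cal M}$ on $\Pj^{n-1}_A$ defined by
$M$ is flat over $A$, so at each point it has the same projective dimension as its restriction
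to the fiber. Let $Y_0=\Pj^{n-1}_A$, and for $c\geq1$ let $Y_c$ be the closed set where this
projective dimension is at least $c$. The fibers of $Y_c$ have dimension at most $n-1-c$.
Applying Lemma~\ref{lem:hyper} $n$ times, we find forms $\theta_i$ with
$$\dim\,(Y_c\cap V(\theta_1,\ldots,\theta_i))_p\leq n-1-c-i$$
for all $c$, $i$, and $p$. Passing to powers gives them a common degree $e$. They have no
common zero, so $P$ is finite over the ring they generate.

By these inequalities and the Auslander--Buchsbaum formula, the restriction of ${\cal M}$ to a
closed fiber has depth at least $i$ at every point of $V(\theta_1,\ldots,\theta_i)$ in its
support. So $\theta_1,\ldots,\theta_i$ is a regular sequence on it at all such points. By the
local criterion for flatness (\cite{mat}, Thm.~22.5), the sheaves
${\cal M}_i={\cal M}/(\theta_1,\ldots,\theta_i){\cal M}$ are flat over $A$, and $\theta_{i+1}$
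is injective on ${\cal M}_i$. The $A$-modules $V_{i,t}=H^0({\cal M}_i(t))$ are therefore free,
and $V_{n,t}=0$. Choose $m$ so that for $t\geq m$ we have $M_t=V_{0,t}$, and exact sequences
$$0\longrightarrow V_{i,t-e}\stackrel{\theta_{i+1}}{\longrightarrow}V_{i,t}
\longrightarrow V_{i+1,t}\longrightarrow0.$$

The $z_\alpha$ will be bases of the modules $M_t$ for $t<m+e$. For $t<m$ take any basis, with
$c_\alpha=0$. For $m\leq t<m+e$ choose the basis, and integers $c_\alpha\geq1$, so that for each
$i$ the elements with $c_\alpha\leq i$ form a basis of the kernel of $M_t\to V_{i,t}$.

Let $V_i=\bigoplus_{t\geq m}V_{i,t}$. We claim that the products of each $z_\alpha$ having
$c_\alpha>i$ with the monomials in $\theta_{i+1},\ldots,\theta_{c_\alpha}$ give a basis of $V_i$.
This is clear for $i=n$. Multiplication by $\theta_{i+1}$ is injective on $V_i$, with cokernel
$V_{i,t}$ in degrees $t<m+e$, and $V_{i+1,t}$ in higher degrees. If the claim holds for $i+1$,
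then the elements it lists, together with the $z_\alpha$ having $c_\alpha=i+1$, give a basis of
this cokernel. They then give a basis of $V_i$ over $A[\theta_{i+1}]$, which is the claim for
$i$. The case $i=0$ proves (a).

If $c_\alpha=0$, then $\theta_jz_\alpha$ has degree less than $m+e$, so it is a combination of
elements $z_\beta$. If $c_\alpha=i\geq1$, then the basis elements in its degree have the form
$\theta_lz_\beta$. Those with $l\leq i$ map to zero in $V_i$, and those with $l>i$ map to
independent elements. Since $\theta_jz_\alpha$ maps to zero, only the former occur in its
expansion. This proves (b).
\end{proof}

\begin{thm}
\label{thm:monic}
Let $A$ be an arithmetic base which is a principal ideal domain, and let $B\supset A$ be a finitely
generated domain. Then $B$ has a monic presentation if and only if it has a Noether normalization.
If $B$ is normal, this holds if and only if $B$ is a free $A$-module.
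\end{thm}

\begin{proof}
In view of Proposition~\ref{prop:easy} and Theorem~\ref{thm:main}, it remains to construct a monic
presentation from a normalization $P\subset B$. Since $P$ is integrally closed, $B/P$ is a
torsion-free $P$-module. Embed it in a free module $P^r$, and filter it by degree. The associated
graded module $M$ is a graded submodule of $P^r$, so Lemma~\ref{lem:rees} applies to it. Lift each
$z_\alpha$ to an element of $B/P$ with that leading form, and then to $B$.

The $\theta_i$ form a regular sequence on every fiber of $P$, so $P/(\theta_1,\ldots,\theta_n)$ is
free over $A$. Lifting a homogeneous basis, we get a basis $1,b_1,\ldots,b_s$ of $P$ over
$A[\theta_1,\ldots,\theta_n]$.

Now regard the $\theta_j$, $b_i$, and $z_\alpha$ as variables, and let $I$ be the kernel of the map
from the resulting polynomial ring to $B$. Let $J$ be the ideal generated by the monomials of degree
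two in the $b_i$ and $z_\alpha$, and by the monomials $\theta_jz_\alpha$ with $j>c_\alpha$. By
Lemma~\ref{lem:rees}(a), the monomials outside $J$ map to an $A$-basis of $B$. Order monomials by
comparing, in turn:
\begin{enumerate}
\item their total degree in the $b_i$ and $z_\alpha$;
\item their total degree in the $z_\alpha$;
\item their weight, where $\theta_j$, $b_i$, $z_\alpha$ have weights $e$, $0$, $\deg z_\alpha$;
\item their lexicographic order, with $\theta_n>\cdots>\theta_1>$ all other variables.
\end{enumerate}
This is a term order. Each generator of $J$ is greater than every monomial in the expansion of its
image in our basis. For the generators of the first kind this follows from rule~1. The expansion of
$\theta_jz_\alpha$ consists of terms from $P$, terms of smaller weight, and the terms of
Lemma~\ref{lem:rees}(b); these are smaller by rules 1 and 2, rule 3, and rule~4 respectively.

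Thus each generator of $J$ is the initial term of an element of $I$. If some element of $I$ had its
initial monomial outside $J$, then dividing its lower terms by these elements would produce a
nontrivial relation among our basis. So $\iin(I)=J$.
\end{proof}

Thus for normal families over $\Z$ or $\F_q[t]$, the sufficient condition of \cite{bgs} becomes an
exact characterization of freeness, once we are allowed to choose coordinates. Our proof gives no
bound on the number or the degrees of these coordinates.


\section{Limits of the Theorem}
\label{bases}

Example~\ref{ex:node} shows that we cannot omit the normality of $B$. The hypotheses on $A$ cannot be
weakened either. Here the affine theory parts from the projective one, which holds over every
semilocal ring (\cite{cmpt}, \cite{gll}). Our first construction is in the spirit of an example of
Raynaud concerning the local-global principle, which is mentioned in the introduction to \cite{gll}.

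\begin{thm}
\label{thm:bases}
Let $A$ be an excellent normal domain which is not a field. The following two conditions are
equivalent:

{\rm (a)} every finitely generated normal domain $B\supset A$ which is a projective $A$-module has a
Noether normalization over $A$;

{\rm (b)} $A$ is an arithmetic base.
\end{thm}

\begin{proof}
Theorem~\ref{thm:main} shows that (b) implies (a). For the converse we use the cubic
$$E_\lambda:\quad y^2+xy+y=x^3+\lambda x^2,$$
with discriminant $\Delta=-16\lambda^3-8\lambda^2+35\lambda-26$, and its nonsingular point $Q=(0,0)$.
We have $-2Q=(-\lambda,0)$. So over any field, $Q$ has order $3$ when $\lambda=0$, and order $4$ when
$\lambda=1$. Reduction at a place of residue characteristic $l$ changes the order of a torsion point
with nonsingular reduction only by a power of $l$ (\cite{sil}, VII.2.1 and VII.3.1). Reducing at
$\lambda=0$ and at $\lambda=1$, we see that $Q$ has infinite order over $\F_l(\lambda)$, for $\lambda$
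transcendental. Reducing modulo $3$ and modulo $2$, we see that it has infinite order over $\Q$ for
$\lambda=3$. In both cases $\Delta\neq0$.

Assume (a), and suppose that $k(p)$ is not algebraic over a finite field, for some nonzero prime ideal
$p$. Then we can choose $\lambda\in A$ so that $\Delta\notin p$, and $Q$ has infinite order over $k(p)$.
Let $\pi$ be a nonzero element of $\Delta p$. Substituting $x=\pi u$, $y=\pi v$ and dividing by $\pi$,
define
$$B=A[u,v]/(v+\pi(v^2+uv-\lambda u^2)-\pi^2u^3).$$
The fibers of $\Spec B$ are affine lines where $\pi=0$, and elliptic curves minus their origins
elsewhere. So $B$ is smooth over $A$, with geometrically integral fibers. It is therefore a normal
domain, and a projective $A$-module by \cite{ragr}, I, 3.3.1. By (a), $B$ is finite over some $A[f]$.

The only pole of $f$ on $E_\lambda$ is the origin, so its zeros $Q_1,\ldots,Q_m\in E_\lambda(\bar K)$,
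listed with multiplicity, add up to zero; here $m>0$. Since $B/fB$ is finite over $A$, the coordinates
$u$, $v$ of each $Q_i$ are integral over $A$. So for a valuation ring of $\bar K$ dominating $A_p$, each
$Q_i$ reduces to $Q$. Then $mQ=0$ over $k(p)$, a contradiction.

Thus the residue field of every nonzero prime ideal is algebraic over a finite field. Every such ideal is
then maximal, so $A$ is a Dedekind domain satisfying (T1). Finally, let ${\mathfrak a}$ be a nonzero ideal
of some $A_L$, and let $B=\bigoplus_{i\geq0}{\mathfrak a}^ix^i$. This is a normal domain, projective over
$A$, so it is finite over some $A[f]$, where $f$ has degree $m>0$ in $x$. Locally on $\Spec A_L$, $B$ is a
polynomial ring. By the remark before Example~\ref{ex:node}, the leading coefficient of $f$ generates
${\mathfrak a}^m$. This proves (T2).
\end{proof}

In particular, over each of $\Q[t]$, $\C[[t]]$, $\Z[t]$, and $\F_q[s,t]$ there is a smooth family of
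geometrically connected affine curves with no Noether normalization. By Proposition~\ref{prop:easy}, it has
no monic presentation.

Our proof of Theorem~\ref{thm:main} treats $f_n$ differently from the other coordinates, and the resulting
map need not extend to the given compactification of $X_K$. The last example shows that this cannot be
avoided.

\begin{example}
\label{ex:rl}
Let $A=\Z_{(p)}$, let $E$ be an elliptic curve over $A$, and let $Q\in E(\F_p)$ be a nonzero point. Let
$S=E\times_AE$, let $H$ be the sum of the two axes, and write $S\setminus H=\Spec B_0$. Let $C\subset S_p$ be
the union of the diagonal and $Q\times E_p$, with ideal sheaf ${\cal I}\subset\Oh_S$ and ideal $I\subset B_0$.
Define $B=B_0[I/p]$. Locally $I=(p,g)$ and $B=B_0[z]/(pz-g)$, so $B$ has a smooth generic fiber and a reduced,
nonempty closed fiber. It is therefore normal, and it has a Noether normalization by Corollary~\ref{cor:geom}.

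Let $R_j=B\cap H^0(S_\Q,\Oh(jH))$. For nonzero $b\in R_j$, let $k(b)$ be the order of its pole along $S_p$, and
let $t_0$ be the supremum of $k(b)/j$ over all such $b$ and all $j>0$. If $k=k(b)>0$, then $p^kb\in I^k$, and
its reduction is a nonzero section of $jH-kC$ on the abelian surface $S_p$. So $jH-kC$ is nef. Conversely, if
$jH-kC$ is ample, then so is $jH-iC$ for $0\leq i\leq k$, and these bundles have nonzero sections and no higher
cohomology. The exact sequences
$$0\longrightarrow{\cal I}^{i-1}\stackrel{p}{\longrightarrow}{\cal I}^i
\longrightarrow\Oh_{S_p}(-iC)\longrightarrow0$$
then show that a nonzero section of $jH-kC$ lifts to ${\cal I}^k(jH)$. Dividing by $p^k$ gives $b\in R_j$ with
$k(b)=k$. Since $(H-tC)^2=2-6t+2t^2$, we find that $t_0=(3-\sqrt5)/2$.

Suppose that some normalization $f_1,f_2$ of $B$ extended to a finite morphism $S_\Q\to\Pj^2_\Q$, pulling the line
at infinity back to $mH$. Then $f_1,f_2\in R_m$. The $i$th coefficient of the characteristic polynomial of any
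$b\in R_j$ would be an element of $A[f_1,f_2]$ of degree at most $ij/m$. This gives
$k(b)/j\leq\max(0,k(f_1),k(f_2))/m$, so $t_0$ would be rational. Hence there is no such normalization.

For large $j$, a basis of $R_j$ generates $B$ and embeds $S_\Q$ in projective space. So the points of $\Spec B$ with
values in the integers of $\C_p$ form the component at $p$ of an RL-domain, in the sense of \cite{cmpt}. If this set
were the preimage of the unit polydisc under a finite morphism $S_\Q\to\Pj^2_\Q$ as above, then $f_1$ and $f_2$ would
be bounded by $1$ on it, and the coefficients of these characteristic polynomials would be bounded by $1$ on the
polydisc. Since $B$ is normal, $f_1,f_2$ would be a normalization of $B$. The theorem on RL-domains discussed in \S 1
therefore needs a restriction, such as the absence of vertical components at infinity. Theorem~\ref{thm:main} needs
none, at the price of changing the divisor of poles.
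\end{example}


\end{document}
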